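\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}

\begin{document}
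\parindent0mm
\parskip3pt

\title[Fullness of exceptional sequences]
{Fullness of exceptional sequences of line bundles on projectivised vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal exceptional sequences of line bundles on $\P(\CE)$, where
$\CE\to\P^\ell$ need be neither split nor homogeneous. For $\ell=2$ we prove that
all of them are full, whatever $\CE$ is. For general $\ell$ the same holds if
$\rk\CE\geq26\ell$, except possibly when $\CE$ is unstable and some twist of it has
vanishing Chern classes. For strongly exceptional sequences there is no exception.
Fullness comes from a classification up to helixing and transposing orthogonal
neighbours.
\end{abstract}

\maketitle

\section{Introduction}
Let $\CE$ be a vector bundle of rank $m=r+1\geq2$ on $\P^\ell$, over an
algebraically closed field of characteristic $0$, and let
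\[
\pi\colon X=\P(\CE)=\operatorname{Proj}(\Sym^\bullet\CE^\vee)\to\P^\ell .
\]
In this paper, exceptional sequences always consist of line bundles. Such a sequence
is \emph{maximal} if it has length $N=\rk K_0(X)=(\ell+1)m$, and \emph{full} if it
generates the bounded derived category $\CD(X)$.

The basic examples are the sequences \emph{of Orlov type}. Let $H$ be the relative
hyperplane class. For each of $m$ consecutive integers $j$, one pulls back $\ell+1$
consecutive line bundles from $\P^\ell$ and twists them by $jH$. The resulting
sequence is full \cite{Bei78,Orl92}. We call a maximal exceptional sequence
\emph{standard} if helixing and transposing mutually orthogonal neighbours turn it
into one of Orlov type. Standard sequences are full.

Kuznetsov's fullness conjecture \cite{Kuz14} predicts that every maximal sequence is
full. It fails on a rational surface, even for line bundles \cite{Kra24}. For line
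bundles on $\P(\CE)$ it has been confirmed for particular bundles $\CE$. Altmann and
Witt \cite{AW24} settled split bundles. Liu, Yang and Yu \cite{LYY18} treated the
blow-up of $\P^3$ in a twisted cubic, which is a $\P^1$-bundle over $\P^2$. Altmann,
Hochenegger and Witt \cite[Theorems A and C]{AHW23} classified the maximal sequences
for $\CE=\Omega_{\P^2}$ and proved that they are full. Yang \cite{Yan26} extended
their fullness theorem to $\Omega_{\P^\ell}$.

These proofs start from a description of the line bundles on $X$ without cohomology.
For an arbitrary $\CE$ no such description is available. The following theorems do
not need one.

\medskip
{\bf Theorem A.} {\em Every maximal exceptional sequence on $X$ is standard in each
of the following cases.
\begin{enumerate}
\item $\ell=2$, and $\CE$ is not a twist of $\CO^{\oplus m}$ or of $\Omega_{\P^2}$.
\item $m\geq26\ell$, and no twist of $\CE$ has all its Chern classes equal to zero.
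\item $\CE$ has a direct summand $\CO(d)$ with $d<c_1(\CE)/m$.
\end{enumerate}}

Both exceptions in (i) are necessary. The rank bound in (ii) is optimal up to the
constant, since the conclusion fails for $\Omega_{\P^\ell}$; see
Remark~\ref{rem:sharp}. Case (iii) contains the twisted case of \cite{AW24}, but
allows the complementary summand to be arbitrary.

\medskip
{\bf Theorem B.} {\em If $m\geq26\ell$ and $\CE$ is not a twist of $\CO^{\oplus m}$,
then every maximal strongly exceptional sequence on $X$ is standard.}

\smallskip
Here \emph{strongly} means that all higher Ext-groups between members of the sequence
vanish. For toric Fano stacks of Picard rank at most two, fullness of maximal
strongly exceptional sequences is due to Borisov and Wang \cite{BW21}.

\medskip
{\bf Theorem C.} {\em For every vector bundle $\CE$ on $\P^2$, every maximal
exceptional sequence on $\P(\CE)$ is full. For general $\ell$, the same holds in
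cases {\rm(ii)} and {\rm(iii)} of Theorem~A, and for all semistable $\CE$ of rank at
least $26\ell$. Maximal strongly exceptional sequences are full for every $\CE$ of
rank at least $26\ell$.}

\smallskip
For the bundles excluded in Theorem~A\,(i) we quote \cite{AW24} and \cite{AHW23}. We
do not prove fullness for all $\CE$ when $\ell\geq3$; Remark~\ref{rem:open} says what
is left.

Our main tool is the plane curve $C$ of degree $\ell$ which Riemann--Roch defines in
$\Pic(X)\otimes\C$. A non-standard sequence gives rise to a maximal sequence lying on
two translates of $C$. If $\ell=2$, this forces the conic $C$ to degenerate. If
$m\geq26\ell$, it forces $C$ to consist of $\ell$ parallel lines.

\subsubsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tall} reduces
Theorem~A to the non-existence of \emph{tall} sequences.
Sections~\ref{sec:summand}, \ref{sec:plane} and~\ref{sec:large} treat bundles with a
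line bundle summand, bundles on $\P^2$, and bundles of large rank.
Section~\ref{sec:full} deduces Theorem~C.

\section{Preliminaries}\label{sec:prelim}
Put $\CF=\CE^\vee$ and $c=c_1(\CF)$. We write $\Sym^j\CF(i)$ for
$(\Sym^j\CF)\otimes\CO(i)$. Let $h$ be the pullback of the hyperplane class, and
normalise $H$ by $\pi_*\CO(H)=\CF$. We identify $z=ah+bH\in\Pic(X)$ with
$(a,b)=(a(z),b(z))\in\Z^2$. The number $b(z)$ is the \emph{height} of $z$, and the
points of a given height form a \emph{row}. The anticanonical class is
\[
w:=-K_X=(\ell+1-c,\,m).
\]
A bundle is \emph{immaculate} if all its cohomology vanishes. We call $z$ a
\emph{forward vector} if $-z$ is immaculate. Thus $(s_1,\ldots,s_n)$ is exceptional
if and only if $s_j-s_i$ is a forward vector for all $i<j$. Pushing down to $\P^\ell$
and using Serre duality gives the following.

\begin{lemma}\label{lem:forward}
A point $z=(a,b)$ is a forward vector if and only if $w-z$ is. This always holds for
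$0<b<m$. For $b\leq0$ it means that $\Sym^{-b}\CF(-a)$ is immaculate. For $b\geq m$
it means that $\Sym^{b-m}\CF(a-\ell-1+c)$ is immaculate.
\end{lemma}

In particular, the forward vectors of height $0$ are $h,2h,\ldots,\ell h$.

A maximal sequence $(s_1,\ldots,s_N)$ extends to its \emph{helix} $(s_i)_{i\in\Z}$ by
$s_{i+N}=s_i+w$. Any $N$ consecutive members form a \emph{window}. Windows are
exceptional by Lemma~\ref{lem:forward}, and \emph{helixing} means passing to another
window. Helixing and transposing orthogonal neighbours preserve fullness, see
\cite[Section 2]{AHW23}.

We shall use two criteria for a bundle $\CV$ on $\P^\ell$ to be trivial. It suffices
that $\CV(-1),\ldots,\CV(-\ell)$ are immaculate \cite{Bei78}. It also suffices that
$\CV$ is trivial on every line \cite[Theorem I.3.2.1]{OSS80}.

\section{Tall sequences}\label{sec:tall}
\subsection{Sorting a helix}
\begin{definition}
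A maximal exceptional sequence $S=(s_1,\ldots,s_N)$ is \emph{tall} if
$b(s_N)-b(s_1)\geq2m$. We always translate a tall sequence so that $s_1=0$, and we
write $p=s_N$ and $B=b(p)\geq2m$.
\end{definition}

The next proposition adapts the sorting procedure of \cite{AW24}. For
$\Omega_{\P^\ell}$, the corresponding reduction is \cite[Section 3]{Yan26}.

\begin{proposition}\label{prop:sort}
\begin{enumerate}
\item If $X$ carries no tall sequence, then every maximal sequence is standard.
\item A maximal sequence with weakly increasing heights is tall or standard.
\end{enumerate}
\end{proposition}

\begin{proof}
An \emph{inversion} of a helix is a pair $i<j$ with $b(s_i)>b(s_j)$. It is
\emph{large} if $b(s_i)-b(s_j)\geq m$. Up to periodicity there are finitely many
inversions. If an inversion $(i,i+1)$ is not large, then $s_i$ and $s_{i+1}$ are
orthogonal by Lemma~\ref{lem:forward}. Transposing them, periodically, removes one
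inversion and creates none.

A large inversion $(i,i+1)$ makes the window $(s_{i+1},\ldots,s_{i+N})$ tall, so it
cannot occur in (i). In (ii), if the sequence is not tall, its helix has no large
inversion at all. In both cases we therefore reach a helix with weakly increasing
heights.

The members of a row are then consecutive in the helix. There are at most $\ell+1$ of
them, because any $\ell+2$ consecutive members lie in a window. Since $m$ consecutive
rows contain $N$ members, each row consists of $\ell+1$ consecutive lattice points.
Hence the helix has a window of Orlov type.
\end{proof}

\subsection{The Riemann--Roch curve}
The Euler characteristic $\chi(a,b)$ is a polynomial of degree at most $\ell+r$ which
vanishes on the rows $b=-1,\ldots,-r$. Therefore
\[
\chi(a,b)=\binom{b+r}{r}\,Q(a,b),\qquad\deg Q=\ell,\qquad
Q(a,0)=\binom{a+\ell}{\ell}.
\]
Serre duality gives $Q(-w-z)=(-1)^\ell Q(z)$. We put
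\[
C:=\{z\in\C^2\mid Q(-z)=0\},\qquad\text{so that}\quad w-C=C.
\]
This curve meets the line $b=0$ in the $\ell$ points $h,\ldots,\ell h$. It is thus
reduced of degree $\ell$, and it contains no horizontal line. By construction,
\begin{equation}\label{eq:onC}
\text{every forward vector of height $\leq0$ or $\geq m$ lies on $C$.}
\end{equation}
In particular, a member $s$ of a tall sequence satisfies
\begin{equation}\label{eq:two}
s\in C\ \text{ if }b(s)\geq m,\qquad\qquad s\in p-C\ \text{ if }b(s)\leq B-m.
\end{equation}
At least one of the two cases always applies.

A \emph{class} of a sequence is the set of its members whose height has a given
residue modulo $m$. Forward differences within a class lie on $C$.

\begin{lemma}\label{lem:interpol}
No nonzero polynomial of total degree at most $r$, and of degree at most $\ell$ in
$a$, vanishes on a maximal sequence.
\end{lemma}

\begin{proof}
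The monomials $h^iH^j$ with $i\leq\ell$ and $j\leq r$ form a basis of the Chow ring
of $X$. Apart from $h^{\ell+1}=0$, the only defining relation has degree $r+1$. So
for $i\leq\ell$ and $i+j\leq r$, the coefficient of $h^iH^j$ in $\exp(ah+bH)$ is
$a^ib^j/(i!\,j!)$. A polynomial as in the statement thus defines a nonzero linear
form on the complexified Chow ring which kills the Chern characters of all members.
But these $N$ Chern characters form a basis, as their Euler matrix is unitriangular.
\end{proof}

\begin{lemma}\label{lem:rows}
A tall sequence misses at most $\ell$ of the rows $0,\ldots,r$, and at most $\ell$ of
the rows $B-r,\ldots,B$.
\end{lemma}

\begin{proof}
Let $J\subseteq\{0,\ldots,r\}$ be the set of rows which are met. By \eqref{eq:onC},
the polynomial $Q(-a,-b)\prod_{j\in J}(b-j)$ vanishes on the sequence.
Lemma~\ref{lem:interpol} gives $\ell+|J|\geq r+1$. For the upper rows use $Q(z-p)$ in
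place of $Q(-z)$.
\end{proof}

\section{Bundles with a line bundle summand}\label{sec:summand}
\begin{proof}[Proof of Theorem~A\,{\rm(iii)}]
After twisting, $\CF=\CF'\oplus\CO$ and $c<0$. Then $\CO$ is a summand of every
$\Sym^j\CF$, and so is $\CF$ for $j\geq1$. By Lemma~\ref{lem:forward}, a forward
vector $(a,b)$ satisfies
\begin{equation}\label{eq:summand}
1\leq a\leq\ell\ \text{ if }b\leq0,\qquad\qquad
1-c\leq a\leq\ell-c\ \text{ if }b\geq m.
\end{equation}
If $b<0$, then $\CF(-a)$ is moreover immaculate.

Suppose that there is a tall sequence. Consider a class $t_1,\ldots,t_\nu$ with
$\nu\geq2$. Its \emph{steps} $t_2-t_1,\ldots,t_\nu-t_{\nu-1},\,t_1+w-t_\nu$ are
forward vectors with sum $w$. Let $\rho\geq1$ be the number of \emph{rising} steps,
that is, of steps of positive height. By \eqref{eq:summand} we have
$\ell+1-c\geq\nu-\rho c$, so $\nu\leq\ell+1$. As $N=(\ell+1)m$, equality holds for
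every class. Hence $\rho=1$, and the other $\ell$ steps have $a=1$.

These $\ell$ steps are cyclically consecutive. If one of them had negative height,
then sums of consecutive steps containing it would give forward vectors of negative
height with $a=1,\ldots,\ell$. Then $\CF$ would be trivial, contradicting $c<0$. So
these steps have height $0$, and the rising step has height $m$.

The last member $t$ of the class of $0$ thus has $a(t)\geq\ell$ and $b(t)\leq m$.
Applying \eqref{eq:summand} to $p-t$ gives $a(p)\geq\ell+1-c$. Applying it to $p$
gives $a(p)\leq\ell-c$. So there is no tall sequence, and
Proposition~\ref{prop:sort} applies.
\end{proof}

\section{Projective bundles over $\P^2$}\label{sec:plane}
In this section $\ell=2$. For a bundle $\CV$ of slope $\mu$ on $\P^2$, Riemann--Roch
reads
\begin{equation}\label{eq:RR}
\frac{2\chi(\CV)}{\rk\CV}=(\mu+1)(\mu+2)-D(\CV),\qquad
D(\CV):=\mu^2-\frac{2\operatorname{ch}_2(\CV)}{\rk\CV}.
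\end{equation}
The invariant $D$ is additive on tensor products and vanishes on line bundles.

We use the coordinates $x=a+bc/m$ and $y=b/m$. Both are integers on lattice points
whose height is divisible by $m$, and $x(w)=3$, $y(w)=1$. For $b\geq0$, the slope of
$\Sym^b\CF(a)$ is $x$. So by \eqref{eq:RR}, the polynomial $2Q-(x+1)(x+2)$ depends
only on $y$. It has degree at most two, vanishes at $y=0$, and is invariant under
$y\mapsto-1-y$. Hence
\begin{equation}\label{eq:conic}
2Q=(x+1)(x+2)-\kappa\,y(y+1),\qquad
\kappa=\frac{2m\,c_2(\CF)-(m-1)c^2}{m+1}.
\end{equation}
The value of $\kappa$ is read off from $\chi(\CF)$. It does not change when $\CF$ is
twisted or dualised. The conic $C$ is irreducible unless $\kappa\in\{0,1\}$.

\subsection{The irreducible case}
Assume that $\kappa\neq0,1$. With respect to the nondegenerate form
$z\cdot z'=xx'-\kappa yy'$, the equation of $C$ is $z^2-w\cdot z+2=0$. This has three
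consequences.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item For $z,z'\in C$ we have $z+z'\in C$ if and only if $z\cdot z'=1$.
\item For $v\neq w$, the set $C\cap(v-C)$ has at most two points. Indeed, it lies on
the line $(2z-v)\cdot(v-w)=0$.
\item If $z$ and $z+gh$ lie on $C$ with $g\in\{1,2\}$, then $x(z)=1/g$ by (C1). For
$g=1$ it follows that $y(z)\in\{0,1\}$.
\end{enumerate}
The computation in the next proof is that of a toric system in the sense of Hille and
Perling \cite{HP11}.

\begin{lemma}\label{lem:four}
No exceptional sequence $(t_1,\ldots,t_4)$ has all its six forward differences on
$C$. In particular, each class of a maximal sequence has exactly three members.
\end{lemma}

\begin{proof}
Otherwise put $A_i=t_{i+1}-t_i$ for $i\leq3$, and $A_4=t_1+w-t_4$. Since $w-C=C$, all
sums of one, two or three cyclically consecutive $A_i$ lie on $C$. By (C1),
$A_i\cdot A_{i+1}=1$ and $A_i\cdot A_{i+2}=0$.

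If $A_2$ and $A_4$ are linearly independent, this gives $A_1=A_3$. If they are not,
it gives $A_2=A_4$. By symmetry assume $A_1=A_3$, so that $A_1^2=0$. Being orthogonal
to $A_1$, the vector $A_2-A_4$ is a multiple of $A_1$. Hence
$(A_2+A_4)^2=(A_2-A_4)^2=0$, and
\[
9-\kappa=w^2=(2A_1+A_2+A_4)^2=8,
\]
contradicting $\kappa\neq1$. The last claim follows from $N=3m$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $s$ and $s+gh$ belong to a maximal sequence, where $g\in\{1,2\}$, and let $t$ be
the third member of their class.
\begin{enumerate}
\item If $g=2$, then $t=s+h$.
\item If $g=1$ and $t$ comes between $s$ and $s+h$, then $\kappa=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=2$. If $t$ came first or last, then $s-t$ or $t-s-2h$ would have $x=1/2$ by
(C3), which is not an integer. So in both cases $t$ comes in the middle. Then
$z=t-s$ and $gh-z$ lie on $C$, and (C1) gives $z^2=gx-1$. Together with the equation
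of $C$ this yields
\[
\kappa y=(3-g)x-1,\qquad x^2-gx+1=\kappa y^2 .
\]
For $g=2$ we get $\kappa^2y^2=\kappa y^2$, so $y=0$ and $z=h$. For $g=1$ we get
$(2x-1)^2+3=4(2x-1)y$. Hence $2x-1\in\{\pm1,\pm3\}$, and $y=\pm1$ has the same sign.
So $\kappa\in\{1,3\}$, and $\kappa=1$ is excluded.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $\kappa\neq0,1$, there is no tall sequence.
\end{proposition}

\begin{proof}
Suppose that $S$ is tall. A member $s$ with $B-m<b(s)<B$ lies on $C$ and has $y>1$.
For a member with $0<b(s)<m$, the same holds for $p-s$. By (C3), none of these
$2(m-1)$ rows contains two members differing by $h$. By Lemma~\ref{lem:three}\,(i),
each of them contains at most one member. All other members except $0$ and $p$ lie on
$C\cap(p-C)$. Now (C2) gives $3m\leq2(m-1)+2+2$, so $m=2$. Then $3\kappa=4c_2(\CF)-c^2$
is not congruent to $1$ modulo $4$, whence $\kappa\neq3$.

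\emph{No window of the helix has two members in one row.} Otherwise, by
Lemma~\ref{lem:three}, some window begins with $s$, contains $s+h$, and has the third
member $t$ of this class after $s+h$. By (C3), $t=s+2h$ or $t=s-h+w$. In either case
this class appears in the helix as
\[
\ldots,\ v-h,\ v,\ v+h,\ v-h+w,\ v+w,\ \ldots
\]
Let $u$ be a member of the other class between $v$ and $v+w$. Then $u-v$ is a forward
vector, and so is one of $u-v\pm h$. Their height is odd, so by (C3) they do not both
lie on $C$. Hence $b(u)=b(v)+1$. It follows that the height never drops by two or
more between neighbours in the helix. But it does so from $s_N=p$ to $s_{N+1}=w$.
This proves the claim.

Now fix $i$, and apply Lemma~\ref{lem:four} to $s_i$ and the next three members of
the other class. We find $j$ with $i<j<i+6$ and $b(s_j)=b(s_i)+1$. By the claim, no
member between $s_i$ and $s_j$ shares a row with either of them. So these members lie
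on $(s_i+C)\cap(s_j-C)$, and $j-i\leq3$ by (C2). The same argument applies to $s_j$
and $s_{i+6}$. Thus $j=i+3$, and
\[
(s_i+C)\cap(s_{i+3}-C)=\{s_{i+1},s_{i+2}\}.
\]
This set is invariant under $z\mapsto s_i+s_{i+3}-z$, which has only one fixed point.
Therefore $s_{i+3}-s_{i+2}=s_{i+1}-s_i$ for all $i$. We obtain $w=3(s_2-s_0)$,
contradicting $b(w)=2$.
\end{proof}

\subsection{Immaculate symmetric powers}
For a degenerate conic we need more than Euler characteristics. An immaculate bundle
$\CG$ on $\P^2$ lies in $\langle\CO(-2),\CO(-1)\rangle$. This is the derived category
of the Kronecker quiver with three arrows, whose path algebra is hereditary. So $\CG$
is a direct sum of shifts of complexes $\CO(-2)^{\oplus u}\to\CO(-1)^{\oplus v}$.
That is,
\begin{equation}\label{eq:pm}
\CG=\CG^+\oplus\CG^-,
\end{equation}
where $\CG^+$ is the cokernel of an injective map of this form and $\CG^-$ is the
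kernel of a surjective one. On any line, the summands of $\CG^+$ have degree
$\geq-1$, and those of $\CG^-$ have degree $\leq-2$.

The following lemma is a variant of Atiyah's proof of Weil's criterion for the
existence of connections \cite{Ati57}.

\begin{lemma}\label{lem:atiyah}
If $\CV_1,\ldots,\CV_j$ are indecomposable bundles on $\P^2$, then every nonzero
direct summand of $\CV=\CV_1\otimes\cdots\otimes\CV_j$ has slope
$\sum_k\mu(\CV_k)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the projector onto the summand. We identify $H^1(\Omega_{\P^2})$ with
the ground field so that the trace of the Atiyah class is $c_1$. The summand then has
degree
\[
\tr\big(\theta\circ\at(\CV)\big)=\sum_k\tr\big(\psi_k\circ\at(\CV_k)\big),
\]
where $\psi_k\in\operatorname{End}(\CV_k)$ is the partial trace of $\theta$. Since
$\CV_k$ is indecomposable and $\tr\psi_k=\rk\theta$, the endomorphism $\psi_k$ is the
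scalar $\rk\theta/\rk\CV_k$ plus a nilpotent one. The nilpotent part contributes
zero. This can be checked on a line, where it is strictly triangular for a filtration
by subbundles, and the Atiyah class respects such a filtration. So the degree is
$\rk\theta\cdot\sum_k\mu(\CV_k)$.
\end{proof}

\begin{lemma}\label{lem:pure}
If $\CG=\Sym^j\CF(i)$ is immaculate and $j\geq2$, then $\CG^+=0$ or $\CG^-=0$.
\end{lemma}

\begin{proof}
Assume the contrary. Decompose $\CF$ into indecomposables, and let $\CF_1$ and
$\CF_2$ be summands of largest slope $\mu_1$ and smallest slope $\mu_2$. As
$\Sym^j\CF$ is a summand of $\CF^{\otimes j}$, Lemma~\ref{lem:atiyah} and the
Krull--Schmidt theorem give
\[
i+j\mu_1\geq-1\qquad\text{and}\qquad i+j\mu_2\leq-2.
\]
In particular $\CF_1\oplus\CF_2$ is a summand of $\CF$. So
$\Sym^{j_1}\CF_1\otimes\Sym^{j_2}\CF_2(i)$ is immaculate whenever $j_1+j_2=j$.

By \eqref{eq:conic} applied to $\CF_k$, we have
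$D(\Sym^n\CF_k)=d_k\,n(n+\rk\CF_k)$ for a constant $d_k$; in rank one take $d_k=0$.
With $t=i+j_1\mu_1+j_2\mu_2$, formula \eqref{eq:RR} becomes
\[
(t+1)(t+2)=d_1\,j_1(j_1+\rk\CF_1)+d_2\,j_2(j_2+\rk\CF_2).
\]
This identity is quadratic in $j_1$ and holds at $j+1\geq3$ values. Hence it holds
for all real $j_1\in[0,j]$. At both endpoints the left-hand side is nonnegative, so
$d_1,d_2\geq0$. But at some intermediate point $t=-3/2$, and there the left-hand side
is negative.
\end{proof}

\subsection{The reducible case}
\begin{proposition}\label{prop:singular}
If $\kappa\in\{0,1\}$ and there is a tall sequence, then $\CE$ is a twist of
$\CO^{\oplus m}$ or of $\Omega_{\P^2}$.
\end{proposition}

\begin{proof}
Assume that $\CF$ is not a twist of the trivial bundle. Lemma~\ref{lem:forward},
applied to $p$, gives an immaculate bundle $\CG=\Sym^j\CF(i)$ with $j=B-m\geq2$. We
first deduce that, up to a twist,
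\begin{equation}\label{eq:milnor}
\CF\cong\CT_{\P^2}(-1)\oplus\CO^{\oplus(m-2)}\qquad\text{or}\qquad
\CF\cong\Omega_{\P^2}(1)\oplus\CO^{\oplus(m-2)}.
\end{equation}
For this purpose we may replace $\CF$ and $\CG$ by $\CF^\vee$ and $\CG^\vee(-3)$. So
by Lemma~\ref{lem:pure} we may assume that $\CG=\CG^+$.

The slope $x$ of $\CG$ is then at least $-1$. As $\kappa\in\{0,1\}$, formula
\eqref{eq:conic} gives $x+1=\kappa j/m$. Put $\tau=(i+1)/j$. If $\CF$ splits as
$\bigoplus\CO(a_k)$ on a line, then
\[
a_k+\tau\geq0\quad\text{for all }k,\qquad\sum_k(a_k+\tau)=\kappa.
\]
The numbers $a_k+\tau$ have a common fractional part, which lies in $\frac1m\Z$. If
$\kappa=0$ or $\tau\notin\Z$, they are therefore all equal, on every line. This would
make $\CF$ a twist of the trivial bundle. Hence $\kappa=1$, and after twisting $\CF$
we have $\tau=0$ and $i=-1$. The splitting type of $\CF$ is now $(1,0,\ldots,0)$.

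We have $H^0(\CF(-1))=0$ because $H^0(\Sym^j\CF(-1))=0$. The splitting type gives
$H^2(\CF(-1))=0$, and \eqref{eq:conic} gives $\chi(\CF(-1))=0$. So $\CF(-1)$ is
immaculate. By \eqref{eq:pm} and $c=1$, the bundle $\CF$ is the cokernel of a nowhere
vanishing map $\CO(-1)\to\CO^{\oplus(m+1)}$. This proves \eqref{eq:milnor}.

For $m=2$ we are done, so let $m\geq3$. In the first case of \eqref{eq:milnor}, both
$\CO$ and $\CT_{\P^2}(-1)$ are summands of $\Sym^j\CF$ for $j\geq1$. Hence
$\Sym^j\CF(i)$ can be immaculate only for $i=-1$. As $w=(2,m)$, forward vectors have
$a=1$ if $b>m$, and $a\in\{0,1\}$ if $b=m$. Thus $p=(1,B)$. For every member $s$, one
of $s$ and $p-s$ has height at least $m$. So $a(a-1)$ vanishes on the sequence,
contradicting Lemma~\ref{lem:interpol}.

In the second case only $i=-2$ is possible, and $w=(4,m)$. Forward vectors have $a=2$
if $b>m$, and $a\in\{2,3\}$ if $b=m$. Thus $p=(2,B)$. Members of height $>m$ have
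$a=2$, and members of height $<B-m$ have $a=0$. A member of height $m=B-m$ would have
$a\in\{2,3\}\cap\{0,-1\}=\varnothing$. So $a(a-2)$ vanishes on the sequence, again a
contradiction.
\end{proof}

Theorem~A\,(i) follows from Propositions~\ref{prop:sort}, \ref{prop:smooth}
and~\ref{prop:singular}.

\section{Projective bundles of large rank}\label{sec:large}
\subsection{Parallel lines}
Together with Proposition~\ref{prop:sort}, the next result proves Theorem~A\,(ii).

\begin{theorem}\label{thm:lines}
Let $m\geq26\ell$, and assume that $X$ carries a tall sequence $S$. Then, after
twisting $\CE$, we have $Q(a,b)=\binom{a+\ell}{\ell}$, and all Chern classes of $\CE$
vanish.
\end{theorem}

\begin{proof}
Choose a largest family of parallel lines in $C$. Let $k\geq0$ be their number, and
call all lines of this direction \emph{principal}; if $k=0$, no line is principal.
Suppose that $e:=\ell-k$ is positive. We shall discard fewer than $26e\ell$ members
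of $S$ in such a way that each class retains at most $k+1$ members.

\medskip
{\sc Step 1. Discarding members.}
To each irreducible component $\Gamma$ of $C\cup(p-C)$ we assign the weight
\[
\delta(\Gamma)=\begin{cases}e&\text{if $\Gamma$ is a principal line,}\\
\ell\deg\Gamma&\text{otherwise.}\end{cases}
\]
The weights add up to at most $2ke+2e\ell$. By B\'ezout's theorem, for every
$z\in\C^2$ and either sign,
\begin{equation}\label{eq:bezout}
|\Gamma\cap(z\pm C)|>\delta(\Gamma)\quad\Longrightarrow\quad
\Gamma\subseteq z\pm C.
\end{equation}
Put $\widetilde C=C\cup(-C)$. If $\Gamma$ has more than $2\delta(\Gamma)$ points on
$z+\widetilde C$, it is therefore contained in $z+\widetilde C$.

Using \eqref{eq:two}, choose for each $s\in S$ a component $\Gamma_s\ni s$. We take a
component of $C$ if $b(s)\geq m$, and one of $p-C$ otherwise. Call the row $b$
\emph{central} if
\[
B-m-5\ell-1<b<m+5\ell+1.
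\]
There are at most $10\ell+1$ central rows. We discard
\begin{itemize}
\item for each component $\Gamma$, the $2\delta(\Gamma)$ highest and the
$2\delta(\Gamma)$ lowest points of $S\cap\Gamma$ (all of them if there are fewer,
with ties broken arbitrarily);
\item every $s$ in a central row for which $\Gamma_s$ is not principal. There are at
most $e$ of these in each row.
\end{itemize}
The set $S^\circ$ of remaining members satisfies
\begin{equation}\label{eq:loss}
|S\setminus S^\circ|\leq8e(k+\ell)+(10\ell+1)e<26e\ell,
\end{equation}
since $k\leq\ell-1$. For each $s\in S^\circ$ there are sets
$U(s),L(s)\subseteq S\cap\Gamma_s$ of $2\delta(\Gamma_s)+1$ points each, with heights
$\geq b(s)$ and $\leq b(s)$, respectively.

In the next two steps we use that an irreducible plane curve which is invariant under
a nonzero translation is a line.

\medskip
{\sc Step 2.} \emph{If $s,t\in S^\circ$ and $b(t)\geq b(s)+m$, then $\Gamma_s$ and
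$\Gamma_t$ are parallel lines, and $\Gamma_t-\Gamma_s\subseteq\widetilde C$.}

By \eqref{eq:onC} we have $U(t)-L(s)\subseteq\widetilde C$. Applying
\eqref{eq:bezout} to $\Gamma_t$ gives $\Gamma_t-L(s)\subseteq\widetilde C$. Applying
it to $\Gamma_s$ then gives $\Gamma_t-\Gamma_s\subseteq\widetilde C$. As $z$ runs
through $\Gamma_t$, the curves $z-\Gamma_s$ run through finitely many components of
$\widetilde C$. So $\Gamma_s$ is a line, and likewise $\Gamma_t$. They are parallel
because $\Gamma_t-\Gamma_s\neq\C^2$.

\medskip
{\sc Step 3.} \emph{If $s,t\in S^\circ$ lie in one row, then $\Gamma_s$ and
$\Gamma_t$ are parallel lines.}

In a central row both are principal. Suppose next that $b(s)\geq m+5\ell+1$. By
Lemma~\ref{lem:rows}, there are $4\ell+2$ members $u\in S$ with distinct heights in
$[0,5\ell+1]$. For each of them, $U(s)-u$ and $U(t)-u$ lie on $\widetilde C$. Hence
$\Gamma_s-u$ and $\Gamma_t-u$ are components of $\widetilde C$. Since $\widetilde C$
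has at most $2\ell$ components, $\Gamma_s$ and $\Gamma_t$ are lines.

Every line in $\widetilde C$ meets the row $0$ in an integer of absolute value at
most $\ell$. So at each height $b(u)$, the signed horizontal distance from $\Gamma_s$
to $\Gamma_t$ is one of the $4\ell+1$ integers in $[-2\ell,2\ell]$. Some distance
occurs at two heights, so the lines are parallel.

If $b(s)\leq B-m-5\ell-1$, use $L(s)$, $L(t)$ and the rows $B-5\ell-1,\ldots,B$ in
the same way.

\medskip
{\sc Step 4.} \emph{Each class $T$ of $S^\circ$ has at most $k+1$ members.}

We may assume $|T|\geq2$. By Steps 2 and 3, the $\Gamma_s$ with $s\in T$ are parallel
lines. They have a common weight $\delta$, and they are level sets of a function
$\lambda=a-\tau b$. Here $\tau\in\Q$, since each of them contains several lattice
points. Let
\[
I=\{i\mid\text{the line }\lambda=i\text{ lies in }C\}\subseteq\{1,\ldots,\ell\},
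\qquad|I|\leq k.
\]
If $T$ lies in one row, then its lines are distinct components of one of the curves
$C$ and $p-C$, so $|T|\leq k$. Assume that $T$ meets several rows. By Step 2,
\begin{equation}\label{eq:cross}
|\lambda(t)-\lambda(s)|\in I\qquad\text{for $s,t\in T$ in different rows.}
\end{equation}
In particular $\lambda$ is injective on $T$.

We claim that $\lambda(u)-\lambda(s)\in I$ also holds for $s,u\in T$ in the same row,
provided that some $t\in T$ in another row satisfies
$\lambda(s)<\lambda(t)<\lambda(u)$. To see this, let $\Gamma$ be one of our lines and
let $v\in S$. Consider the points of $S\cap\Gamma$ whose heights differ from $b(v)$
by at least $m$. If $\lambda(\Gamma)>\lambda(v)$, then at most $\delta$ of them come
before $v$ in the sequence. Indeed, those that do lie on $v-C$, which does not
contain $\Gamma$. Likewise, if $\lambda(\Gamma)<\lambda(v)$, then at most $\delta$ of
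them come after $v$.

Suppose that $t$ is higher than $s$. Then some $t'\in U(t)$ comes after $s$, and at
least $\delta+1$ points of $L(u)$ come after $t'$. These points come after $s$ and
are not higher than $s$, so they lie on $s+C$. By \eqref{eq:bezout},
$\Gamma_u\subseteq s+C$. Suppose instead that $t$ is lower than $s$. Then some
$t'\in L(t)$ comes before $u$, and at least $\delta+1$ points of $U(s)$ come before
$t'$. This gives $\Gamma_s\subseteq u-C$. In both cases the claim follows.

Now list $T=\{t_1,\ldots,t_\nu\}$ by increasing $\lambda$, and choose $g$ such that
$t_g$ and $t_{g+1}$ lie in different rows. Then $\lambda(t_j)-\lambda(t_i)\in I$
whenever $i\leq g<j$. For different rows this is \eqref{eq:cross}. For equal rows it
is the claim, with $t=t_g$ or $t=t_{g+1}$. The pairs
\[
(i,j)=(g,g+1),\ldots,(1,g+1),(1,g+2),\ldots,(1,\nu)
\]
give $\nu-1$ distinct elements of $I$. Hence $\nu\leq k+1$.

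\medskip
{\sc Step 5. Conclusion.}
Step 4 and \eqref{eq:loss} give $(\ell+1)m<(k+1)m+26e\ell$, that is, $m<26\ell$. This
contradiction shows that $e=0$.

So $C$ consists of the lines $a-\tau b=1,\ldots,\ell$ for some $\tau\in\C$. By
\eqref{eq:two}, the function $a-\tau b$ takes integer values on $S$. By
Lemma~\ref{lem:rows}, $S$ meets two adjacent rows, so $\tau\in\Z$. Replacing $\CF$ by
$\CF(\tau)$ makes $\tau=0$, and then $Q=\binom{a+\ell}{\ell}$. Now $\CF$ has the same
Hilbert polynomial as $\CO^{\oplus m}$, and hence the same Chern classes.
\end{proof}

\subsection{Strongly exceptional sequences}
When the Chern classes vanish, Riemann--Roch cannot distinguish $X$ from
$\P^\ell\times\P^r$. For strongly exceptional sequences, the following triviality
criterion closes the gap.

\begin{lemma}\label{lem:lift}
Assume that $c_1(\CF)=0$ and $H^0(\CF)\neq0$. Assume further that there are integers
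$1\leq j_1\leq\cdots\leq j_\ell$ such that $\Sym^{j_i}\CF(i-\ell-1)$ is immaculate
for each $i$. Then $\CF$ is trivial.
\end{lemma}

\begin{proof}
By Serre duality, $\Ext^\bullet(\Sym^{j_i}\CF,\CO(-i))=0$. Choose a section $\sigma$
of $\CF$ and a point $q\in\P^\ell$ with $\sigma(q)\neq0$. Let $R_{\ell+1}=\CO_q$ be
the skyscraper sheaf, and define $R_\ell,\ldots,R_1$ by the mutation triangles
\[
R_i\to R_{i+1}\to\mathrm{RHom}(R_{i+1},\CO(-i))^\vee\otimes\CO(-i).
\]
Then $R_i$ is left orthogonal to $\CO(-\ell),\ldots,\CO(-i)$. In particular, $R_1$ is
a direct sum of shifts of $\CO$.

Let $\xi$ be a linear form on the fibre $\CF|_q$ with $\xi(\sigma(q))=1$. Its powers
are maps $\xi^j\colon\Sym^j\CF\to\CO_q$, and
$\xi^j\circ\sigma^{j-j'}=\xi^{j'}$ for $j'\leq j$. By the vanishing above,
$\xi^{j_\ell}$ lifts to $R_\ell$. Composing with a power of $\sigma$ gives a lift of
$\xi^{j_{\ell-1}}$ to $R_\ell$, and this lifts further to $R_{\ell-1}$. Continuing,
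we find that $\xi^{j_1}$ factors through $R_1$.

Since $\Hom(\CO[n],\CO_q)=0$ for $n\neq0$, the form $\xi^{j_1}$ is the value at $q$
of a homomorphism $\Sym^{j_1}\CF\to\CO$. As $\xi$ varies, these forms span the dual
of the fibre. So there is a map from $\Sym^{j_1}\CF$ to a trivial bundle which is
bijective at $q$. It is an isomorphism, because $c_1(\CF)=0$. Thus $\CF$ is trivial
on every line, and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $S$ be maximal and strongly exceptional. Line bundles of negative height have no
sections, so neighbours of decreasing height are orthogonal. We may therefore assume
that the heights in $S$ increase weakly. Suppose that $S$ is not standard. Then it is
tall by Proposition~\ref{prop:sort}\,(ii). By Theorem~\ref{thm:lines} we may assume
that $c=0$ and $Q=\binom{a+\ell}{\ell}$. Every forward vector now satisfies
\begin{equation}\label{eq:cross2}
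1\leq a\leq\ell\qquad\text{or}\qquad1\leq b\leq r.
\end{equation}

Group the members by the residue of $a$ modulo $\ell+1$. By \eqref{eq:cross2}, each
group has at most $m$ members. Hence it has exactly $m$, and they occupy consecutive
rows. By \eqref{eq:two}, two members in adjacent rows lie both on $C$ or both on
$p-C$, so their first coordinates differ by less than $\ell$. Each group is therefore
a vertical segment. Any two segments contain members whose heights are congruent
modulo $m$. By \eqref{eq:cross2}, the $\ell+1$ segments thus lie in consecutive
columns. Let $b_0,\ldots,b_\ell$ be their lowest heights, from left to right.

If $b_{k+1}<b_k$, then the vector from the top of segment $k$ to the bottom of
segment $k+1$ is $(1,b)$ with $b\leq-m$. It has nonzero Euler characteristic and no
sections, which contradicts strong exceptionality. So $b_0\leq\cdots\leq b_\ell$, and
$b_\ell-b_0=B-r>\ell$. Hence $b_{k+1}-b_k\geq2$ for some $k$.

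Enlarge $[k,k+1]$ one step at a time to $[0,\ell]$. This gives nested intervals
$[k_i,k_i+i]$ for $i=1,\ldots,\ell$. The numbers $j_i=b_{k_i+i}-b_{k_i}-1$ satisfy
$1\leq j_1\leq\cdots\leq j_\ell$. The vector from the bottom of segment $k_i$ to the
top of segment $k_i+i$ is $(i,j_i+m)$, and it is a forward vector. By
Lemma~\ref{lem:forward}, $\Sym^{j_i}\CF(i-\ell-1)$ is immaculate.

Finally, $H$ is a difference of two members, so $h^0(\CF)=\chi(\CF)=m$. By
Lemma~\ref{lem:lift}, $\CF$ is trivial. This contradicts our assumption on $\CE$.
\end{proof}

\section{Fullness and some remarks}\label{sec:full}
\begin{proof}[Proof of Theorem~C]
Maximal sequences are full on $\P^\ell\times\P^r$ by \cite[Theorem E]{AW24}, and on
$\P(\Omega_{\P^2})$ by \cite[Theorem C]{AHW23}. Since standard sequences are full,
Theorems~A and~B give all assertions except the one on semistable bundles.

For that one it suffices to know that a slope semistable bundle on $\P^\ell$ with
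vanishing Chern classes is trivial. We may work over $\C$. Such a bundle is an
iterated extension of stable bundles with vanishing Chern classes
\cite[Theorem 2]{Sim92}, and these come from unitary representations of the
fundamental group \cite{MR84}. As $\P^\ell$ is simply connected and $H^1(\CO)=0$, the
bundle is trivial.
\end{proof}

\begin{remark}\label{rem:sharp}
In the helix of a standard sequence, every row consists of $\ell+1$ consecutive
lattice points. Both $\P^\ell\times\P^r$ and $\P(\Omega_{\P^\ell})$, $\ell\geq2$,
carry a second projective bundle structure over a projective space. Sequences of
Orlov type for it consist of columns which can be moved vertically and independently.
Placing them far apart gives non-standard sequences. So the exceptions in
Theorem~A\,(i) are needed, and the bound $26\ell$ in Theorem~A\,(ii) cannot be
lowered to $\ell$. We have not tried to optimise the constant.
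\end{remark}

\begin{remark}\label{rem:open}
For $\ell\geq3$, we leave fullness undecided in two situations, apart from the
bundles of Theorem~A\,(iii) and those treated in the cited literature. The first is
$\rk\CE<26\ell$. The second is that of an unstable bundle having a twist with
vanishing Chern classes, together with a sequence that is not strongly exceptional.
By Proposition~\ref{prop:sort} and Lemma~\ref{lem:forward}, any counterexample
requires an immaculate twist of $\Sym^j\CE^\vee$ for some $j\geq\rk\CE$.
\end{remark}

\end{document}
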